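\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\bbar}{\overline}

\begin{document}
\title[Cauchy data determine a connection: a short proof]
{A short proof that Cauchy data determine a connection on a Riemann surface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Guillarmou and Tzou: on a compact Riemann surface with
boundary, the Cauchy data of ${\nabla^X}^*\nabla^X+q$ determine the real form $X\in W^{2,p}$ up to
gauge and the complex potential $q\in W^{1,p}$, for $p>2$. A Gaussian average over a complex
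parameter replaces both stationary phase and the boundary determination theorems.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M_0,g)$ be a compact, connected, oriented smooth Riemannian surface with non-empty boundary.
A real $1$-form $X$ defines the Hermitian connection $\nabla^X=d+iX$ on the line bundle
$M_0\times\cc$. Given also a complex valued function $q$, we form the \emph{magnetic Schr\"odinger
operator}
\begin{equation}\label{defL}
L:={\nabla^X}^*\nabla^X+q
\end{equation}
and its \emph{Cauchy data space}
\[
\mc{C}_L:=\{(u,\nabla^X_\nu u)|_{\pl M_0};\ u\in H^1(M_0),\ Lu=0\}
\subset H^{1/2}(\pl M_0)\times H^{-1/2}(\pl M_0),
\]
with $\nu$ the exterior unit normal. Two connections $\nabla^{X_1},\nabla^{X_2}$ are \emph{related
by a gauge isomorphism} if $\nabla^{X_1}=\Theta^{-1}\nabla^{X_2}\Theta$ for a unitary automorphism
$\Theta$ of the bundle which is the identity over the boundary. In other words, $\Theta$ is a $C^1$
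function with
\begin{equation}\label{gauge}
|\Theta|=1,\qquad \Theta|_{\pl M_0}=1,\qquad d\Theta=i(X_1-X_2)\Theta .
\end{equation}
Such a change cannot be seen from the boundary. Guillarmou-Tzou \cite{GT} proved that it is the only
obstruction to uniqueness.

\begin{theorem}\label{main}
Fix $p>2$. For $j=1,2$, let $L_j$ be the operator \eqref{defL} built from a real form
$X_j\in W^{2,p}(M_0,T^*M_0)$ and a complex potential $q_j\in W^{1,p}(M_0)$. The following are
equivalent:\\
(i) $\mc{C}_{L_1}=\mc{C}_{L_2}$;\\
(ii) $q_1=q_2$, and the connections $\nabla^{X_1},\nabla^{X_2}$ are related by a gauge isomorphism.
\end{theorem}

Our purpose is to give a short proof of this theorem. We take for granted only the Weierstrass
theorem on open Riemann surfaces, the $L^2$ theory of the Dirichlet problem, and the Sobolev and
trace inequalities.

The method goes back to Bukhgeim \cite{Bu}, who recovered a potential in the plane from solutions
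whose holomorphic phase has a critical point. It was carried over to surfaces by Guillarmou-Tzou
\cite{GT0}. First order terms on planar domains were treated, with partial data, by
Imanuvilov-Uhlmann-Yamamoto \cite{IUY}. Versions of Theorem \ref{main} were obtained by
Albin-Guillarmou-Tzou-Uhlmann \cite{AGTU} for bundles of any rank, and by Tzou \cite{Tz} for partial
data and smoother coefficients. For recent work on rough potentials in the plane, see
C\^arstea-Wang \cite{CW} and Feizmohammadi \cite{Fe}.

The closest works are \cite{GT} and \cite{AGTU}. Both rely on the Riemann-Roch theorem with boundary
conditions, on a transversality argument producing Morse phases, on a scale of $L^q$ estimates for
oscillatory Cauchy transforms, on stationary phase, and on a preliminary determination of
coefficients at the boundary. The proof in \cite{GT} quotes part of this last step from
\cite{NSU,BS}, and it also needs a second family of solutions, with multivalued phases, obtained from
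a Carleman estimate. None of these tools is used below.\\

We keep the outline of \cite{GT}. With the help of an integrating factor $F_j$, the equation
$L_ju=0$ is written as a first order system, which is solved by a Neumann series. One arranges that
$F_1=F_2$ on the boundary, and the gauge turns out to be $F_1/F_2$. As in \cite{AGTU}, the boundary
values are matched using solutions of the system itself. The simplification comes from three changes
in the analysis.

First, every point $z_0$, including those of the boundary, is the only zero of a holomorphic Morse
function $\Phi$ with $d\Phi(z_0)=0$. This follows in a few lines from the Weierstrass theorem.

Second, all remainders are controlled by one estimate for the oscillating factor
$e_\la=e^{\la\Phi-\bbar{\la\Phi}}$. It is proved by one integration by parts, and it does not require
anything to vanish on the boundary.

Third, we let $\la$ range over $\cc$. A Gaussian average of $e_\la$ is then the \emph{positive}
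function $e^{-R^2|\Phi|^2}$, which concentrates at $z_0$ as $R\to\infty$. The other critical points
of $\Phi$ play no role, and the argument works equally on $M_0$ and on $\pl M_0$. The tangential part
of $X_1-X_2$ can therefore be left as an unknown in the integral identity, and be recovered from the
same solutions as the interior coefficients. Averages over the rotations and the frequency of
Bukhgeim's phase were used in the plane by Tejero \cite{Te}, to regularize a potential before applying
stationary phase.\\

These three points are the content of Section \ref{secCR}. Section \ref{secsol} constructs the
solutions, Section \ref{secred} turns the equality of Cauchy data into an integral identity, and
Section \ref{secid} concludes the proof.

\section{The Cauchy-Riemann Operator and Holomorphic Phases}\label{secCR}

Attaching an open collar and extending $g$, we regard $M_0$ as a smooth compact domain in a connected
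non-compact Riemann surface $M$. The Weierstrass theorem \cite[Th.~26.5]{Fo} states that \emph{any
closed discrete subset of $M$, with any prescribed positive multiplicities, is the zero set of a
holomorphic function on $M$.}

In particular there is a non-constant holomorphic function $f$ on $M$. Dividing $df$ by a
holomorphic function with the same zeros and multiplicities, we get a holomorphic $1$-form without
zeros, which we denote by $dz=dx+i\,dy$. Its local primitives $z$ are holomorphic coordinates that
differ by constants. Hence the vector fields
\[
\pl:=\tfrac12(\pl_x-i\pl_y),\qquad \bar\pl:=\tfrac12(\pl_x+i\pl_y)
\]
are globally defined, and $g=\rho\,|dz|^2$ with $\rho$ smooth and positive. Functions on $M_0$ are
integrated against $dx\,dy$, and functions on $\pl M_0$ against $|dz|$. Stokes' formula reads
\begin{equation}\label{stokes}
\int_{\pl M_0}(f_1\,dz+f_2\,d\bar z)=2i\int_{M_0}(\bar\pl f_1-\pl f_2).
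\end{equation}

Function spaces are over $M_0$ unless otherwise indicated, and $H^{-1}$ is the dual of $H^1_0$. We may
assume $p<\infty$. Recall that $H^2\subset W^{1,p}\subset C^0$, that $W^{1,p}$, $H^2$ and $H^3$ are
algebras, and that multiplication by a $W^{1,p}$ function is bounded on $H^1$. For every $t<\infty$,
the $H^1$ norm controls the norms of $L^t(M_0)$ and $L^t(\pl M_0)$. Finally,
\begin{equation}\label{trace}
\|f\|^2_{L^2(\pl M_0)}\leq C\|f\|_{L^2}\|f\|_{H^1}.
\end{equation}

The operator $4\pl\bar\pl=\pl_x^2+\pl_y^2$ is the Laplacian of the metric $|dz|^2$. So $\pl\bar\pl$,
with Dirichlet condition on $\pl M_0$, has an inverse $G$ which is bounded from $H^k$ to
$H^{k+2}\cap H^1_0$ for all integers $k\geq-1$. This gives right inverses of $\bar\pl$ and $\pl$:
\begin{equation}\label{inverses}
\bar\pl^{-1}:=\pl G,\qquad \pl^{-1}:=\bar\pl G,\qquad
\textrm{both bounded from }H^k\textrm{ to }H^{k+1}\textrm{ for }k\geq-1.
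\end{equation}

We call \emph{phase centred at $z_0$} a holomorphic function $\Phi$ on $M$ which has a double zero at
$z_0$, has no other zero, and is such that all zeros of $\pl\Phi$ are simple.

\begin{lemma}\label{phase}
Every point $z_0\in M_0$ is the centre of a phase.
\end{lemma}
\begin{proof}
By the Weierstrass theorem, choose a holomorphic $f$ whose only zero is a double zero at $z_0$, and
then a holomorphic $h$ with a simple zero at each zero of $\pl f$. Thus $\pl f$ and $\pl h$ have no
common zero. The meromorphic function $\mu:=-\pl f/(f\,\pl h)$ has at most countably many critical
values. Pick $t\in\cc$ outside this set and let $\Phi:=fe^{th}$. This function has the required zero,
and
\[
\pl\Phi=e^{th}(\pl f+tf\,\pl h)=e^{th}f\,\pl h\,(t-\mu).
\]
The zero of $\pl\Phi$ at $z_0$ is simple. At any other zero we have $f\neq0$, and also $\pl h\neq0$,
since otherwise $\pl f$ would vanish there too. Hence $\mu=t$ at that point, and the zero is simple by
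the choice of $t$.
\end{proof}

Given a phase $\Phi$ and $\la\in\cc$, we put
\[
e_\la:=e^{\la\Phi-\bbar{\la\Phi}},\qquad\textrm{so that }|e_\la|=1 .
\]
Constants may depend on $\Phi$ but never on $\la$. The notation $O(\cdot)$ refers to
$|\la|\to\infty$, uniformly in the argument of $\la$. The next estimate comes from a regularized
integration by parts, a standard device for oscillatory integrals.

\begin{lemma}\label{osc}
For all $f_1,f_2\in H^1$ and $\la\neq0$,
\[
\Big|\int_{M_0}e_\la f_1f_2\Big|\leq C|\la|^{-2/3}\|f_1\|_{H^1}\|f_2\|_{H^1}.
\]
In particular $\|e_\la f_1\|_{H^{-1}}\leq C|\la|^{-2/3}\|f_1\|_{H^1}$.
\end{lemma}
\begin{proof}
By density we may take $f_1,f_2$ smooth. Set $\varphi:=f_1f_2$, $\zeta:=\pl\Phi$ and
$W:=(1+|\la||\zeta|^2)^{-1}$. Since $\pl e_\la=\la\zeta e_\la$ and $\pl\bar\zeta=0$, we have
\[
e_\la=We_\la+\frac{|\la|}{\la}\,\bar\zeta W\,\pl e_\la,\qquad
|\pl(\bar\zeta W)|=|\la||\zeta|^2W^2|\pl\zeta|\leq CW .
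\]
Multiply the first identity by $\varphi$, integrate its last term by parts using \eqref{stokes}, and
use $W\leq|\la|^{-2/3}|\zeta|^{-4/3}$. This gives
\[
\Big|\int_{M_0}e_\la\varphi\Big|\leq C|\la|^{-2/3}\Big(\int_{M_0}|\zeta|^{-4/3}|\varphi|
+\int_{M_0}|\zeta|^{-1/3}|\pl\varphi|+\int_{\pl M_0}|\zeta|^{-1/3}|\varphi|\Big).
\]
The zeros of $\zeta$ in $M_0$ are simple and finite in number, so $|\zeta|^{-4/3}\in L^{4/3}(M_0)$,
while $|\zeta|^{-1/3}$ lies in $L^4(M_0)$ and in $L^2(\pl M_0)$. By H\"older's inequality the sum of
the three integrals is at most
\[
C\big(\|\varphi\|_{L^4}+\|\pl\varphi\|_{L^{4/3}}+\|\varphi\|_{L^2(\pl M_0)}\big).
\]
These three norms are bounded by $C\|f_1\|_{H^1}\|f_2\|_{H^1}$, because the $H^1$ norm controls those
of $L^8(M_0)$, $L^4(M_0)$ and $L^4(\pl M_0)$ respectively.
\end{proof}

The last lemma of this section takes the place of stationary phase.

\begin{lemma}\label{average}
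Let $N$ be either $\pl M_0$ or $M_0$, let $k\in\{1,2\}$ be its dimension, and let $f\in C^0(N)$. If
$\Phi$ is a phase centred at $z_0\in N$ and
\[
\int_Ne_\la f=O(|\la|^{-2k/3}),
\]
then $f(z_0)=0$.
\end{lemma}
\begin{proof}
The integral is a bounded function of $\la$, so its modulus is at most $C|\la|^{-2k/3}$ for all
$\la\neq0$. For $R>0$ we have $e_{R\la}=e^{2iR\,{\rm Im}(\la\Phi)}$, and the Fourier transform of the
Gaussian gives
\[
\frac1\pi\int_\cc e_{R\la}\,e^{-|\la|^2}\,d^2\la=e^{-R^2|\Phi|^2},
\]
where $d^2\la$ is Lebesgue measure. As $2k/3<2$, Fubini's theorem yields
\[
\Big|\int_Ne^{-R^2|\Phi|^2}f\Big|\leq C\int_\cc|R\la|^{-2k/3}e^{-|\la|^2}\,d^2\la\leq CR^{-2k/3}.
\]
On the other hand, $\Phi$ has a double zero at $z_0$, so $R|\Phi|\leq C$ within distance $R^{-1/2}$ of
$z_0$. Hence $I_R:=\int_Ne^{-R^2|\Phi|^2}\geq cR^{-k/2}$ for large $R$, with $c>0$. Since $\Phi$ has
no other zero, $e^{-R^2|\Phi|^2}$ is exponentially small on $N$ outside any neighbourhood of $z_0$.
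The probability densities $I_R^{-1}e^{-R^2|\Phi|^2}$ therefore converge weakly to the Dirac mass at
$z_0$, and
\[
|f(z_0)|=\lim_{R\to\infty}I_R^{-1}\Big|\int_Ne^{-R^2|\Phi|^2}f\Big|
\leq\lim_{R\to\infty}CR^{-k/6}=0.\qedhere
\]
\end{proof}

\section{Exponential Solutions to First Order Systems}\label{secsol}

For complex valued coefficients $m,n\in W^{1,p}$, consider the following system on $M_0$:
\begin{equation}\label{system}
\bar\pl U=mV,\qquad \pl V=nU .
\end{equation}
The solutions below are those of \cite{Bu,GT}. We construct them in $H^1$, so that Lemma \ref{osc} can
later be applied to the remainders themselves.

\begin{proposition}\label{cgo}
Let $\Phi$ be a phase and let $a\in H^2$ satisfy $\bar\pl a=0$. For $|\la|$ large, the system
\eqref{system} has a solution $(U,V)\in H^2\times H^2$ of each of the two types
\[
{\rm (I)}\quad \big(e^{\la\Phi}(a+r),\ e^{\bbar{\la\Phi}}s\big),\qquad\qquad
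{\rm (II)}\quad \big(e^{\la\Phi}s,\ e^{\bbar{\la\Phi}}(\bar a+r)\big),
\]
where in both cases
\begin{equation}\label{remainders}
\|r\|_{H^1}+\|s\|_{L^2}=O(|\la|^{-2/3}),\qquad \|s\|_{L^2(\pl M_0)}=O(|\la|^{-1/3}).
\end{equation}
\end{proposition}
\begin{proof}
A pair of type (I) solves \eqref{system} exactly when
\begin{equation}\label{rs}
\bar\pl r=e_{-\la}ms,\qquad \pl s=e_\la n(a+r).
\end{equation}
For $f\in H^1$ let $Sf:=\pl^{-1}(e_\la nf)$ and $Kf:=\bar\pl^{-1}(e_{-\la}m\,Sf)$. By \eqref{inverses}
and Lemma \ref{osc},
\begin{equation}\label{contraction}
\|Kf\|_{H^1}\leq C\|Sf\|_{L^2}\leq C\|e_\la nf\|_{H^{-1}}\leq C|\la|^{-2/3}\|f\|_{H^1}.
\end{equation}
For $|\la|$ large we can thus define $r:=\sum_{\ell\geq1}K^\ell a\in H^1$ and $s:=S(a+r)$. Then
$r=K(a+r)=\bar\pl^{-1}(e_{-\la}ms)$, so \eqref{rs} holds, and \eqref{inverses} shows that $s$ and then
$r$ belong to $H^2$. The first bound in \eqref{remainders} follows from \eqref{contraction}. Moreover
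$\|s\|_{H^1}\leq C\|n(a+r)\|_{L^2}=O(1)$, so the second bound follows from \eqref{trace}.

A pair $(U,V)$ solves \eqref{system} if and only if $(\bar V,\bar U)$ solves the system with
coefficients $(\bar n,\bar m)$ in place of $(m,n)$. Taking $(\bar V,\bar U)$ of type (I) gives a
solution $(U,V)$ of type (II).
\end{proof}

\section{Reduction to an Integral Identity}\label{secred}

In this section $X_j,q_j$ are as in Theorem \ref{main}, and we assume that
$\mc{C}_{L_1}=\mc{C}_{L_2}$. Write $X_j=\bar A_j\,dz+A_j\,d\bar z$ and $dX_j=B_j\,dx\wedge dy$, where
$B_j$ is real. The components $\nabla_x,\nabla_y$ of $\nabla^{X_j}$ satisfy
$[\nabla_x,\nabla_y]=iB_j$. Hence
\[
4(\pl+i\bar A_j)(\bar\pl+iA_j)=(\nabla_x-i\nabla_y)(\nabla_x+i\nabla_y)
=\nabla_x^2+\nabla_y^2-B_j=-\rho L_j+\rho q_j-B_j .
\]
An \emph{integrating factor} for $X_j$ is a nowhere vanishing function $F_j\in H^3$ with
$\bar\pl F_j=iA_jF_j$. Since $A_j\in H^2$, one example is $\exp(i\bar\pl^{-1}A_j)$. Given integrating
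factors $F_1,F_2$, we define the $W^{1,p}$ functions
\begin{equation}\label{defmn}
m_j:=|F_j|^2,\qquad n_j:=\frac{\rho q_j-B_j}{4|F_j|^2}.
\end{equation}
As operators, $\bar\pl+iA_j=F_j^{-1}\bar\pl F_j$ and $\pl+i\bar A_j=\bar F_j\,\pl\,\bar F_j^{-1}$.
Therefore
\begin{equation}\label{factor}
\rho L_j(F_j^{-1}U)=-4\bar F_j\big(\pl(m_j^{-1}\bar\pl U)-n_jU\big).
\end{equation}
The formal adjoint $L_j^*$ has potential $\bar q_j$, so it satisfies \eqref{factor} with $\bar n_j$ in
place of $n_j$.

From now on, $(U_1,V_1)$ denotes an $H^2$ solution of \eqref{system} with coefficients $(m_1,n_1)$, and
$(U_2,V_2)$ an $H^2$ solution with coefficients $(m_2,\bar n_2)$.

\begin{lemma}\label{green}
Any two such solutions satisfy
\begin{equation}\label{bdryid}
\int_{\pl M_0}\Big(\frac{F_2}{F_1}\,U_1\bar V_2\,dz+\frac{\bar F_1}{\bar F_2}\,V_1\bar U_2\,d\bar z
+\frac{U_1\bar U_2}{2iF_1\bar F_2}\,(X_1-X_2)\Big)=0 .
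\end{equation}
\end{lemma}
\begin{proof}
Set $u_j:=U_j/F_j\in H^2$ and $v_j:=(\bar\pl+iA_j)u_j=\bar F_jV_j$. By \eqref{factor}, $L_1u_1=0$ and
$L_2^*u_2=0$. By hypothesis there is $w\in H^1$ with $L_2w=0$ such that $w=u_1$ and
$\nabla^{X_2}_\nu w=\nabla^{X_1}_\nu u_1$ on $\pl M_0$. It belongs to $H^2$, since $w-u_1\in H^1_0$ has
its Laplacian in $L^2$. If $*$ is the Hodge star, the pull-back of $*\nabla^Xu$ to $\pl M_0$ is
$\nabla^X_\nu u$ times the length element of $g$. Green's formula for $w$ and $u_2$ thus gives
\[
\int_{\pl M_0}\big(\bar u_2\,{*\nabla^{X_1}u_1}-u_1\,\bbar{*\nabla^{X_2}u_2}\,\big)=0 .
\]
From $*dz=-i\,dz$ and $*d\bar z=i\,d\bar z$ we get
$*\nabla^{X_j}u_j=-i\nabla^{X_j}u_j+2iv_j\,d\bar z$. The integrand is therefore
\[
-i\,d(u_1\bar u_2)+u_1\bar u_2\,(X_1-X_2)+2i\,(u_1\bar v_2\,dz+v_1\bar u_2\,d\bar z).
\]
The exact term integrates to zero, and dividing by $2i$ gives \eqref{bdryid}.
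\end{proof}

\begin{proposition}\label{match}
The integrating factors can be chosen so that $F_1=F_2$ on $\pl M_0$.
\end{proposition}
\begin{proof}
Start from any $F_1,F_2$, and let $h\in H^3$ be the harmonic function equal to $F_2/F_1$ on $\pl M_0$.
Then $a:=\bbar{\bar\pl h}\in H^2$ satisfies $\bar\pl a=0$. Fix any phase. In Proposition \ref{cgo},
take $(U_1,V_1)$ of type (I) with parameter $\la$ and amplitude $a$, and $(U_2,V_2)$ of type (II) with
parameter $-\la$ and amplitude $1$. Then
\[
U_1\bar V_2=(a+r_1)(1+\bar r_2),\qquad V_1\bar U_2=s_1\bar s_2,\qquad
U_1\bar U_2=e_\la(a+r_1)\bar s_2 .
\]
By \eqref{remainders}, all four remainders tend to $0$ in $L^2(\pl M_0)$ as $|\la|\to\infty$. Passing
to the limit in \eqref{bdryid} and applying \eqref{stokes}, we find
\[
0=\int_{\pl M_0}ha\,dz=2i\int_{M_0}|\bar\pl h|^2 .
\]
So $h$ is holomorphic. Exchanging the two indices gives a holomorphic $\tilde h\in H^3$ equal to
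$F_1/F_2$ on $\pl M_0$. By the maximum principle $h\tilde h=1$ on $M_0$, and $h$ has no zero. Thus
$hF_1$ is an integrating factor for $X_1$, and it equals $F_2$ on $\pl M_0$.
\end{proof}

We fix such a choice of $F_1,F_2$, with the corresponding $m_j,n_j$. Let $\beta\in C^0(\pl M_0)$ be the
function such that $\beta\,|dz|$ is the pull-back of $(X_1-X_2)/(4m_1)$ to the oriented boundary.

\begin{coro}\label{identity}
For all solutions $(U_1,V_1)$ and $(U_2,V_2)$ as above,
\begin{equation}\label{intid}
\int_{\pl M_0}\beta\,U_1\bar U_2+\int_{M_0}(n_1-n_2)\,U_1\bar U_2=\int_{M_0}(m_1-m_2)\,V_1\bar V_2 .
\end{equation}
\end{coro}
\begin{proof}
The identity \eqref{bdryid} now reads
$\int_{\pl M_0}(U_1\bar V_2\,dz+V_1\bar U_2\,d\bar z)=2i\int_{\pl M_0}\beta\,U_1\bar U_2$. Apply
\eqref{stokes} to its left side, and note that the two systems give
\[
\bar\pl(U_1\bar V_2)-\pl(V_1\bar U_2)=(m_1-m_2)V_1\bar V_2-(n_1-n_2)U_1\bar U_2.\qedhere
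\]
\end{proof}

\section{Cauchy data determine the connection and the potential}\label{secid}

\begin{proposition}\label{coefficients}
If $\mc{C}_{L_1}=\mc{C}_{L_2}$ and $F_1,F_2$ are chosen as in Proposition \ref{match}, then $\beta=0$,
$n_1=n_2$ and $m_1=m_2$.
\end{proposition}
\begin{proof}
Let $z_0\in M_0$ be arbitrary and let $\Phi$ be a phase centred at $z_0$, given by Lemma \ref{phase}.
All solutions in this proof have amplitude $1$. For remainders $r_j,s_j$ satisfying
\eqref{remainders}, put $E:=r_1+\bar r_2+r_1\bar r_2$. Then, for each fixed $f\in W^{1,p}$,
\begin{equation}\label{errors}
\int_{M_0}e_\la fE=O(|\la|^{-4/3}),\qquad \|s_1\bar s_2\|_{L^1}=O(|\la|^{-4/3}),\qquad
\|E\|_{L^1(\pl M_0)}=O(|\la|^{-2/3}).
\end{equation}
The first bound is Lemma \ref{osc} applied to the pairs $(f,r_1)$, $(f,\bar r_2)$ and
$(fr_1,\bar r_2)$. The other two follow from the Cauchy-Schwarz inequality and \eqref{trace}.

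Take $(U_1,V_1)$ and $(U_2,V_2)$ of type (I), with parameters $\la$ and $-\la$. Then
$U_1\bar U_2=e_\la(1+E)$ and $V_1\bar V_2=e_{-\la}s_1\bar s_2$, so \eqref{intid} and \eqref{errors} give
\begin{equation}\label{typeI}
\int_{\pl M_0}e_\la\beta\,(1+E)+\int_{M_0}e_\la(n_1-n_2)=O(|\la|^{-4/3}).
\end{equation}
The second integral is $O(|\la|^{-2/3})$ by Lemma \ref{osc}, and so is the contribution of $E$ to the
first. Hence $\int_{\pl M_0}e_\la\beta=O(|\la|^{-2/3})$. Letting $z_0$ range over $\pl M_0$, we obtain
$\beta=0$ from Lemma \ref{average} with $k=1$.

The boundary term in \eqref{typeI} is therefore absent, whatever the phase. Letting $z_0$ range over
$M_0$, we obtain $n_1=n_2$ from Lemma \ref{average} with $k=2$.

The left side of \eqref{intid} now vanishes for all solutions. Take $(U_1,V_1)$ and $(U_2,V_2)$ of type
(II), with parameters $-\la$ and $\la$. Then $V_1\bar V_2=e_\la(1+E)$, and \eqref{errors} gives
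\[
\int_{M_0}e_\la(m_1-m_2)=O(|\la|^{-4/3}).
\]
A last application of Lemma \ref{average} shows that $m_1=m_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). Choose $F_1,F_2$ as in Proposition \ref{match} and set $\Theta:=F_1/F_2\in H^3\subset C^1$.
Then $\Theta=1$ on $\pl M_0$, and $|\Theta|^2=m_1/m_2=1$ by Proposition \ref{coefficients}. The form
$-i\Theta^{-1}d\Theta$ is thus real, and its $d\bar z$ component is
$-i\Theta^{-1}\bar\pl\Theta=A_1-A_2$. A real $1$-form is determined by its $d\bar z$ component, so
$-i\Theta^{-1}d\Theta=X_1-X_2$. This proves \eqref{gauge}. In particular $X_1-X_2$ is closed, that is,
$B_1=B_2$. By \eqref{defmn} and Proposition \ref{coefficients},
\[
\rho q_1=4m_1n_1+B_1=4m_2n_2+B_2=\rho q_2,
\]
and (ii) holds.

Conversely, assume (ii) and let $\Theta$ satisfy \eqref{gauge}. The last equation in \eqref{gauge}
shows that $\Theta\in W^{3,p}$ and that $\nabla^{X_2}(\Theta u)=\Theta\nabla^{X_1}u$. Since
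$|\Theta|=1$ and $q_1=q_2$, it follows that $L_2(\Theta u)=\Theta L_1u$. So $u\mapsto\Theta u$ is a
bijection between the $H^1$ solutions of the two equations. It preserves Cauchy data because
$\Theta=1$ on $\pl M_0$, and (i) follows.
\end{proof}

\begin{remark}
The statement about holonomy in \cite{GT} is contained in \eqref{gauge}. Along a path $\gamma$ from
$z_0$ to $z_1$ we have $\exp\big(i\int_\gamma(X_1-X_2)\big)=\Theta(z_1)/\Theta(z_0)$. Hence
$\int_\gamma(X_1-X_2)\in2\pi\zz$ whenever $\gamma$ is closed or has both ends on $\pl M_0$.
\end{remark}

\end{document}
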